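\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}

\title{Almost Perfect Signaling:\\ What Simple Reinforcement Learns in Large Lewis Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well urn reinforcement performs in the Lewis signaling game with $n$ equally likely states, $n$ signals and $n$ acts. For $n=2$ the players are known to learn a perfect language. For larger $n$, both perfect and very poor languages have positive probability, and the typical outcome was unknown. We prove that, as $n\to\infty$, the long-run failure rate is $(2/\pi^2+o(1))(\log n)^3/n$ in probability. Thus the probability of perfect signaling tends to zero, while the success rate tends to one. The language appears abruptly, along a logistic curve, after $(\pi^2/4+o(1))\,n^3/\log n$ rounds.
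\end{abstract}

\section{Introduction}

Imagine two players who share no vocabulary. One sees which of $n$ situations has occurred and sends one of $n$ signals. The other sees the signal and guesses the situation. Neither reasons about the other. After a correct guess, each becomes slightly more likely to repeat what they have just done.

\medskip
\noindent\textit{How good is the language they end up with? How likely is it to be perfect? And how long does it take to appear?}
\medskip

This is the game of \citet{lewis} played under the reinforcement rule of \citet{roth}. It is a standard model of how meaning can arise without prior agreement \citep{skyrms}. With two states the players learn to signal perfectly \citep{apsv}. With more states they can fail. Two states may come to share a signal, which is called a \emph{bottleneck}, while another state occupies two signals, called \emph{synonyms}. \citet{hst} ask which equilibrium is most likely to arise and how close to optimal the limiting system is. They show that every arrangement of separate bottlenecks and synonyms occurs with positive probability. Some of these arrangements succeed only $2/n$ of the time.

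Simulations do not settle the matter. \citet{barrett} reports that about 10\% of runs miss a perfect language with three states, 22\% with four, and 59\% with eight. These figures leave open whether a large game loses a few states, a fixed fraction of them, or nearly all.

We answer the efficiency question for large games. The number of states lost in the long run is asymptotic to
\[
\frac{2}{\pi^2}(\log n)^3 .
\]
A perfect language therefore becomes vanishingly unlikely, and the cost of the imperfection vanishes too. We also find the learning curve. The success rate stays near zero for about $\pi^2n^3/(4\log n)$ rounds, and then rises to nearly one over a period shorter by a factor of order $\log n$.

Both results come from the instability of babbling. A success reinforces a state--signal pair for the sender and for the receiver, so the pair's chance of a further success is proportional to the square of its weight. Occasionally one pair gets far enough ahead to grow explosively, and it then shuts out the other uses of its state and its signal. The language is built one pair at a time, like a greedy matching. A bottleneck or a synonym needs two overlapping pairs to take off almost simultaneously. The main work is to count these near ties and to show that they account for the whole loss, to first order.

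We study the standard specification, with equally likely states, unit initial weights and unit rewards. The results are asymptotic, and we make no claim about their accuracy at the small values of $n$ used in simulations.

\section{Related Literature}

The closest papers are \citet{apsv} and \citet{hst}. Both fix the size of the game and use stochastic approximation. The second proves that the success probability is a submartingale, a fact that we use. Neither estimates the distribution of the limiting payoff for large $n$. \citet{hstw} survey this literature, and \citet{pawlowitsch} shows that imperfect languages can also trap the replicator dynamics.

Another line of work avoids imperfect languages by changing the learning rule, for instance by adding forgetting \citep{bz} or the invention of signals \citep{asz}. \citet{cm} study a rule that never abandons a successful choice. They prove that it reaches a perfect language and predict a learning time of $n^3$ rounds. Our results show that the unmodified rule already attains a fraction $1-o(1)$ of the optimal payoff.

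Our tools come from the theory of urns with feedback. Representing such an urn by explosive birth processes is Rubin's construction \citep{davis}. \citet{oliveira} and \citet{gg} use it to study the size of a losing color, and Lemma~\ref{lem:birth}(iii) is an estimate of that kind. In those models all colors share one clock. Here the $n^2$ birth processes run on different clocks that depend on each other, and we separate them by a change of measure. The differential equation behind the learning curve is familiar from random greedy matching \citep{dfp}.

\section{The Model}

States, signals and acts are indexed by $\{1,\dots,n\}$. In each round a state $i$ is drawn uniformly. The sender sees $i$ and sends a signal $j$. The receiver sees $j$ and chooses an act. Both earn $1$ if the act is $i$, and $0$ otherwise.

\subsection{Urn Reinforcement}

Each pair $(i,j)$ has a \emph{weight} $V_{ij}$, initially $1$. In state $i$ the sender picks $j$ with probability proportional to $V_{ij}$. After signal $j$ the receiver picks $i$ with probability proportional to $V_{ij}$. A success adds $1$ to the weight of the pair that was used. A failure changes nothing.

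We call a pair a \emph{cell}, and a row or column of the matrix $V$ a \emph{line}. Let $S_\ell$ be the total weight of line $\ell$. The probability of success in the next round is $H/n$, where
\[
H=\sum_{e}\frac{V_e^2}{S_{\mathrm{row}(e)}\,S_{\mathrm{col}(e)}} .
\]
Each line contributes at most $1$ to this sum. We write $U_N$ for the value of $H/n$ after $N$ rounds, and $L=\log n$.

\section{Preliminary results}

\begin{proposition}[{\citealp[Theorem 2.1]{hst}}]\label{prop:sub}
For every $n$, $(U_N)_{N\ge0}$ is a bounded submartingale.
\end{proposition}

Hence $U_N$ converges almost surely to a limit $U_\infty$. We measure the long-run loss by $D_n=n(1-U_\infty)$. Perfect signaling means $D_n=0$.

From now on, rounds occur at the points of a Poisson process of rate $n^3$. Cell $e$ then jumps at rate $V_e^2s_e$, where
\[
s_e=\frac{n^2}{S_{\mathrm{row}(e)}\,S_{\mathrm{col}(e)}}\le 1
\]
is its \emph{speed}. Its \emph{clock} is $\theta_e(t)=\int_0^ts_e$. By the usual time-change representation \citep[Chapter 6]{ek},
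\[
V_e(t)=Y_e(\theta_e(t)),
\]
where the $Y_e$ are independent copies of a birth process $Y$ that starts at $1$ and jumps from $v$ to $v+1$ at rate $v^2$.

The process $Y$ explodes at time $T=\sum_{v\ge1}\xi_v/v^2$, where the $\xi_v$ are independent standard exponentials. The law of $T$ is classical \citep{bpy}:
\begin{equation}\label{eq:F}
F(t):=\Pp(T\le t)=\sum_{j\in\mathbb Z}(-1)^je^{-j^2t}
=2\sqrt{\frac{\pi}{t}}\sum_{j\ge0}e^{-\pi^2(j+1/2)^2/t}.
\end{equation}
The weights themselves stay finite, so $\theta_e(t)$ never reaches the explosion time $T_e$ of $Y_e$. We call $r_e(t)=T_e-\theta_e(t)$ the \emph{residual time} of $e$.

\section{Emergence of a Language}

While a line contains no large cell, its total is close to $n(1+t)$. A cell in two such lines therefore has a clock close to $t-t^2$. For $t<1/2$ put
\[
x(t)=nF(t-t^2),
\]
and define $t_*$ by $x(t_*)=1$. By \eqref{eq:F}, $t_*\sim\pi^2/(4L)$.

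Suppose a fraction $y$ of the rows and of the columns is still unused. Then new pairs take off at rate about $ny^2\,dx$, and each removes one row and one column. This suggests $dy=-y^2dx$, so that $y=1/(1+x)$. Near $t_*$, the function $x$ grows exponentially at rate $4L^2/\pi^2$. The first theorem confirms the resulting picture.

\begin{theorem}\label{thm:curve}
Fix $z\in\mathbb R$ and let $N=\big\lfloor n^3\big(t_*+\pi^2z/(4L^2)\big)\big\rfloor$. As $n\to\infty$,
\[
U_N\longrightarrow\frac{e^z}{1+e^z}\quad\text{in probability.}
\]
\end{theorem}

Since $\E U_N$ is nondecreasing in $N$, it follows for every $\eps>0$ that $U_N\to0$ in probability if $N\le(1-\eps)\pi^2n^3/(4L)$, and that $U_N\to1$ if $N\ge(1+\eps)\pi^2n^3/(4L)$.

\section{Long-Run Efficiency}

Theorem~\ref{thm:curve} gives $D_n=o(n)$. To find the true size of the loss we keep track of close races. Set
\[
K_2=\lceil n^{0.55}\rceil,\qquad K=\lceil n^{0.6}\rceil,\qquad M=\lceil n^{1.1}\rceil .
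\]

\begin{definition}[Contests]
All lines start \emph{open} and \emph{unmarked}. A cell is \emph{live} while both its lines are open. When a live cell $e$ reaches weight $K$, it opens a \emph{contest}.
\begin{enumerate}
\item If no other live cell in its lines has weight at least $K_2$, the contest is a \emph{walkover}. The cell $e$ is its only \emph{entrant} and its \emph{winner}, and both its lines close.
\item Otherwise, let $f$ be the first such cell in a fixed order. The contest is a \emph{duel} with entrants $e$ and $f$. Their common line closes, and their two other lines, called \emph{private}, become marked. The first entrant to reach weight $M$ is the winner, and its private line closes at that moment. The other entrant is then the \emph{loser}.
\end{enumerate}
The lines of a contest are the lines of its entrants.
\end{definition}

\begin{definition}[Gap]
For an entrant $e$ of a duel, let $A_e$ be the total weight of the other cells in its private line. The \emph{gap} of the duel is $w=|A_er_e-A_fr_f|$, evaluated when the duel opens.
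\end{definition}

Roughly, $w/n$ is the time by which one entrant trails the other. Consider a duel between two states for one signal. If nothing else happens, the loser keeps a share of about $e^{-w}$ of that signal, and it comes to dominate its own row after a time of about $e^w/n$. When $w$ is well above $L$, the losing state finds another signal first. When $w$ is well below $L$, it is locked in, and a bottleneck forms.

The number of duels in columns with gap at most $W$ turns out to be about
\[
W\cdot\frac{4L^2}{\pi^2}\int_0^\infty\frac{x\,dx}{(1+x)^3}=\frac{2WL^2}{\pi^2}.
\]
Duels in rows produce about as many synonyms. These occupy the signals that would be needed to undo the bottlenecks. Taking $W=L$ leads to our main result.

\begin{theorem}\label{thm:loss}
As $n\to\infty$,
\[
\frac{D_n}{(\log n)^3}\longrightarrow\frac{2}{\pi^2}\quad\text{in probability.}
\]
In particular, $\Pp(U_\infty=1)\to0$, while $U_\infty\to1$ in probability.
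\end{theorem}

The theorem concerns the limit after infinitely many rounds, so the proof must exclude repairs at arbitrarily late times. Both theorems are proved in the appendix.

\section{Conclusion}

In a large Lewis game, simple reinforcement rarely produces a perfect language, but it almost always produces a nearly perfect one. To first order, the long-run loss is decided by near ties during the short period in which the vocabulary forms.

Two extensions seem natural. With unequal state probabilities, frequent states take off first and may collect signals before rare states begin to learn. With more signals than states, spare signals can undo bottlenecks, and one can ask how many are needed to make perfect signaling likely. We leave both questions open.

\appendix
\section{Proofs}

Fix $\eta\in(0,10^{-3}]$, let $n$ be large, and set
\[
k=\lceil L^4\rceil,\qquad K_1=\lceil n^{0.48}\rceil,\qquad \Delta=n^{-0.46},\qquad t_1=L^{10},\qquad t_2=n^{10}.
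\]
Constants $c,C>0$ may change from line to line. A quantity is \emph{negligible} if it is $O(n^{-p})$ for every $p$. ``Whp'' means with probability tending to one. At the moment of a jump, the words open, marked and live refer to the status just before it.

The \emph{clock of a line} $\ell$ is $\int_0^t n/S_\ell$. It advances no faster than $t$, and no slower than the clock of any cell in $\ell$.

\subsection{The birth processes}

Let $h(t)=e^tF'(t)$ for $t\ge1/(10L)$, and let $h(t)=h(1/(10L))$ for smaller $t$.

\begin{lemma}\label{lem:birth}
\begin{enumerate}
\item[]
\item[(i)] $h$ is nondecreasing, $h\le2$ and $h(0)\le n^{-20}$. For $t>1/(10L)$ we have $(\log h)'(t)\le C/t^2$ and $h(t)\le CL^2F(t)$. In particular $h(t+o(L^{-2}))\sim h(t)$, uniformly in $t$.
\item[(ii)] For $m\ge k$, the time at which $Y$ reaches $m$ has density $f_m(t)\le(1+o(1))e^{-t}h(t)$. Equality holds for $t\ge1/(10L)$.
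\item[(iii)] For $m\ge k$, $\Pp(m\le Y(t)<\infty)\le Ce^{-t}h(t)/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=\xi_1+T'$. Then $e^tF'(t)=\E[e^{T'};T'\le t]$, which is nondecreasing and at most $\prod_{v\ge2}v^2/(v^2-1)=2$. The rest of (i) follows by differentiating the two series in \eqref{eq:F}.

Let $\varrho_m=\sum_{v\ge m}\xi_v/v^2$. Then $\E e^{\varrho_m}=m/(m-1)$, and Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\Pp\big(|m\varrho_m-1|>m^{-1/4}\big)\le2e^{-c\sqrt m}.
\end{equation}
As above, $e^tf_m(t)=\E[e^{T'-\varrho_m};T'-\varrho_m\le t]$. Since $T'-\varrho_m$ is independent of $\varrho_m$,
\[
(1-1/m)\,e^tF'(t)\le e^tf_m(t)\le h(t+2/m)\big/\Pp(\varrho_m\le2/m).
\]
This proves (ii). Given $m\le Y(t)<\infty$, explosion occurs by time $t+2/m$ with probability at least $1/2$. This proves (iii).
\end{proof}

Let $t_3=1/(14\log L)$, and define $t_-$ by $nF(t_-)=L^{-3}$. Note that $t_-\sim t_*$.

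\begin{lemma}\label{lem:G}
The following event $\mathcal G$ holds whp.
\begin{enumerate}
\item[(G1)] Every $Y_e$ has $T_e\le3L$ and satisfies $|m\varrho_m-1|\le m^{-1/4}$ for all $m\ge k$.
\item[(G2)] For every $a\ge1/n$, in any period in which the clock of a line advances by at most $a$, its cells make at most $Cnk^2a$ jumps from weights below $2k$.
\item[(G3)] Every line has $S_\ell(t_1)\le2n^2t_1$, and $S_\ell(t)\le(1+n^{-2})n^2t$ for all $t\ge t_2$.
\item[(G4)] For all $t>0$, if $T_e>t$ throughout a $b\times b$ submatrix, then $b\le14\log(2+nF(t))/F(t)$.
\item[(G5)] For every line $\ell$ and all $t\le t_3$,
\begin{align*}
\sum_{e\in\ell}\min\{Y_e(t),k\}&\le n(1+t+Ct^2+CL^{-2}),\\
\#\{e\in\ell:Y_e(t)\ge2\}&\ge n(t-Ct^2-CL^{-2}).
\end{align*}
Moreover, at most $n/L^2$ cells of the matrix have $Y_e(t_-)\ge k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(G1) follows from \eqref{eq:bern} and $\Pp(T>t)\le2e^{-t}$.

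A counting process, time-changed by its compensator, is a unit Poisson process. The jumps in (G2) number at most $2kn$ per line, and their compensator grows by at most $4nk^2a$ in the period. Except with negligible probability, no interval of length $k^2$ contains more than $2k^2$ of the first $2kn$ Poisson points. This gives (G2). Every line jumps at total rate at most $n^2$, so Poisson tail bounds give (G3).

For (G4), take $p=2^j/n\le1$ with $j\ge0$, and let $b=\lceil6\log(2+np)/p\rceil\ge6L$. The probability that $F(T_e)>p$ throughout some $b\times b$ submatrix is at most $(en/b)^{2b}e^{-b^2p}\le e^{-4b}$. Sum over $j$. When $nF(t)<1$ the claim is trivial.

For (G5), note that $\Pp(Y(t)>v)\le v!\,t^v\le8t^22^{-v}$ for $2\le v\le v_0=\lfloor1/(2t)\rfloor$. For larger $v$ use the bound at $v_0$. Since $k2^{-v_0}\le1$ when $t\le t_3$, we obtain $\E\min\{Y(t),k\}\le1+t+Ct^2$. Also $\Pp(Y(t)\ge2)=1-e^{-t}$. Apply Hoeffding's inequality on a grid of mesh $L^{-3}$, and use monotonicity between grid points. Finally, $\Pp(Y(t_-)\ge k)\le2F(t_-+2/k)\le3/(nL^3)$, and Markov's inequality applies.
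\end{proof}

Put $X_e=1/r_e$. This is a continuous version of the weight. It satisfies $\dot X_e=X_e^2s_e$, and on $\mathcal G$,
\begin{equation}\label{eq:VX}
|V_e/X_e-1|\le2V_e^{-1/4}\ \text{ if }V_e\ge k,\qquad X_e\le(1+o(1))k\ \text{ if }V_e<k .
\end{equation}
Consequently, for times $\tau\le t$,
\begin{equation}\label{eq:freeze}
\theta_e(t)-\theta_e(\tau)=o(1/X_e(\tau))\quad\Longrightarrow\quad V_e(t)\le(1+o(1))\max\{V_e(\tau),k\}.
\end{equation}

\subsection{Separating a few cells from the rest}

Let $\Gamma$ be a set of at most three cells, let $k\le m\le K$, and let $\tau$ be the first time a cell of $\Gamma$ reaches weight $m$. Call $\Gamma$ \emph{quiet} if the lines meeting $\Gamma$ receive at most $n^{0.7}$ jumps between the first time a cell of $\Gamma$ reaches $K_1$ and time $\tau$. This is automatic if $m\le K_1$. A duel is quiet if its set of entrants is quiet for $m=K$.

Let $V^\Gamma$ be the path obtained from $V$ by holding the cells of $\Gamma$ at weight $1$. Let $I_\Gamma(t)$ indicate that no cell of $\Gamma$ has jumped by time $t$. If $\Gamma$ consists of two cells sharing a line, define their gap $w$ at time $\tau$ as for a duel. Let $p_W$ be the conditional probability that $w\le W$, given the path of $V$ up to $\tau$. By lack of memory, $p_W$ is a function of the weights at time $\tau$ in the lines meeting $\Gamma$.

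\begin{lemma}\label{lem:sep}
Let $g(t)\in[0,1]$ be a functional of the path before $t$ that vanishes for $t>t_1$, and let $g^\Gamma(t)$ be its value on $V^\Gamma$. The following hold up to negligible errors, uniformly in $g$.
\begin{enumerate}
\item[(a)] If $\Gamma=\{e\}$, then
\[
\E[g^\Gamma(\tau);\text{quiet}]\le(1+o(1))\,\E\int g\,I_\Gamma\,h(\theta_e)s_e\,dt .
\]
\item[(b)] If $m=K$, $e\in\Gamma$, and $m_f\ge k$ for $f\in\Gamma\setminus\{e\}$, then
\[
\E[g^\Gamma(\tau);\text{quiet},\ V_e(\tau)=K,\ V_f(\tau)\ge m_f\text{ for }f\ne e]\le\frac{C}{\prod m_f}\,\E\int g\,h(t)^{|\Gamma|}dt .
\]
\item[(c)] If $m=K$, $\Gamma=\{e,f\}$ lies in one line, and $W\le L^7$, then
\[
\E[g^\Gamma(\tau)p_W;\text{quiet},\ V_e(\tau),V_f(\tau)\ge K_2]\le(1+o(1))\frac{2W}{n}\,\E\int g\,I_\Gamma\,h(\theta_e)h(\theta_f)\,dt .
\]
\end{enumerate}
Equality holds in (a) and (c) if $g(t)$ vanishes unless $t\ge1/L$ and each line meeting $\Gamma$ has total at most $n(1+C/L)$ and received at most $n^{0.6}$ jumps during $[t-\Delta,t)$.
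\end{lemma}

\begin{proof}
Let $\Q$ be the law of the chain in which all speeds are computed from $V^\Gamma$ instead of $V$.

\emph{Comparison of $\Pp$ and $\Q$.} Let $q_f$ and $\tilde q_f$ be the jump rates under $\Pp$ and $\Q$. At a jump of $f$, put $\delta=\log(\tilde q_f/q_f)$. Up to time $\tau\wedge t_1$, the log-likelihood ratio is \citep[Chapter VI]{bremaud}
\[
\Lambda=\sum\delta-\int\sum_f(\tilde q_f-q_f)\,dt .
\]
We have $0\le\delta\le\sum_{\ell\ni f}(S_\ell-S_\ell^\Gamma)/S^\Gamma_\ell\le6K/n$, and only lines meeting $\Gamma$ contribute. Each jump in $\ell\setminus\Gamma$ raises $S_\ell^\Gamma\ge n$ by one. Hence the jumps made before $\Gamma$ reaches $K_1$ contribute $O(K_1^2/n)$ to $\sum\delta^2$. If $\Gamma$ is quiet, the later jumps contribute at most $n^{0.7}(6K/n)^2$. In that case $\sum\delta^2=O(n^{-0.04})$.

For $\lambda=\pm n^{0.02}$, the stochastic exponential
\[
\prod\big(1+\lambda(e^\delta-1)\big)\,\exp\Big(-\lambda\int\sum_f(\tilde q_f-q_f)\,dt\Big)
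\]
is a positive $\Pp$-supermartingale. When $\Gamma$ is quiet, its logarithm is $\lambda\Lambda+O(\lambda^2\sum\delta^2)=\lambda\Lambda+O(1)$. Therefore
\[
\Pp(\tau\le t_1,\ \text{quiet},\ |\Lambda|>n^{-0.01})\le Ce^{-n^{0.01}} .
\]
The same argument works with $\Pp$ and $\Q$ exchanged. So we may compute the left sides of (a)--(c) under $\Q$, at the cost of a factor $1+o(1)$ and a negligible error.

\emph{Computation under $\Q$.} Under $\Q$, the path $V^\Gamma$ evolves autonomously. Given this path, the cells of $\Gamma$ are independent copies of $Y$, run on the clocks $\theta^\Gamma_e$ computed from $V^\Gamma$. The two chains have the same rates until a cell of $\Gamma$ jumps. So for every functional $\Psi\ge0$ of the path up to $t$,
\begin{equation}\label{eq:back}
\E_\Q\Big[\Psi(V^\Gamma)\prod_{e\in\Gamma}e^{-\theta_e^\Gamma(t)}\Big]=\E\big[\Psi(V)I_\Gamma(t)\big].
\end{equation}
Given $V^\Gamma$, cell $e$ reaches $m$ at time $t$ with density $s^\Gamma_ef_m(\theta^\Gamma_e(t))$. Lemma~\ref{lem:birth} and \eqref{eq:back} now give (a) and (b).

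For (c), condition also on the times $\varrho^e,\varrho^f$ that the two birth processes take to go from $K$ to explosion. Put $z=A_fr_f-A_er_e$ and $z_0=A_f\varrho^f-A_e\varrho^e$, with $A_e,A_f$ evaluated at $t$. Suppose $e$ reaches $K$ first, at time $t$. Then the birth process of $f$ reaches $K$ at $\theta_f^\Gamma(t)+a$ for some $a>0$, and $z=z_0+A_fa$. So $(\tau,z)$ has density
\[
\frac{s_e^\Gamma}{A_f}\,f_K(\theta^\Gamma_e(t))\,f_K(\theta^\Gamma_f(t)+a)\qquad\text{on }z>z_0 .
\]
The case in which $f$ is first gives the symmetric expression on $z<z_0$. If both weights are at least $K_2$, then $a\le2/K_2$ outside a negligible event. Also $s^\Gamma_e/A_f\le1/(n-1)$. Integrating over $|z|\le W$, and using Lemma~\ref{lem:birth} and \eqref{eq:back}, gives (c).

Under the additional hypothesis, the speeds in $\Gamma$ are $1-o(1)$ up to $\tau$, and $A_e,A_f\sim n$. The density bounds are then asymptotic equalities. Outside a negligible event, a cell goes from $K_1$ to $K$ in less than $4/K_1<\Delta$, so $\Gamma$ is quiet. Likewise $|z|\le W$ forces both residual times below $3/K$, so both weights exceed $K_2$.
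\end{proof}

\subsection{The course of one contest}

Call a contest opened at time $\tau\le t_1$ \emph{regular} if the following hold at $\tau$.
\begin{enumerate}
\item[(R1)] Each of its lines has total at most $3n^{1+\eta}$, and every cell $f$ in these lines other than its entrants has $X_fs_f\le n^{0.56}$.
\item[(R2)] If it is a duel, those other cells have weight at most $2K_2$, and each of its lines has at most $n^\eta$ cells of weight at least $k$.
\end{enumerate}
A duel is \emph{clean} if those other cells all have weight below $n^\eta$ at $\tau$. We use a subscript $*$ for the winner and a prime for the loser.

\begin{lemma}\label{lem:race}
On $\mathcal G$, every regular contest has the following properties.
\begin{enumerate}
\item[(a)] The winner reaches $M$ at a time $\tau_*\le\tau+n^{-0.59}$. We have $X_*(t)\ge n^2(t-\tau_*)/9$ on $[\tau_*,t_2]$, and
\[
\int_\tau^{t_2}\frac{n\,dt}{\max\{n,V_*\}}\le n^{-0.59}.
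\]
Every cell $f$ in a line of the winner, other than the entrants, has $V_f(t_2)\le(1+o(1))\max\{V_f(\tau),k\}$.
\item[(b)] In a duel, $V'(t_1)\ge n/L^2$ implies $w\le L^7$, and $V'(t_1)\ge kn$ implies $w\le L+O(\log L)$.
\item[(c)] Fix $\eps\in[3\eta,1)$. If a duel is clean and $w\le(1-\eps)L$, then at time $t_2$ both entrants have $X\ge n^{11}$, and all other cells in the private lines have weight at most $2n^\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ell$ be a line of the contest, and let $f\in\ell$ be a cell other than its entrants. Totals never decrease. So while the clock of $\ell$ has advanced by at most $n^{-0.58}$ since $\tau$, the clock of $f$ has advanced by at most
\[
3n^\eta s_f(\tau)\,n^{-0.58}=o(1/X_f(\tau)).
\]
During this period $f$ obeys the stated weight bound by \eqref{eq:freeze}, and all such cells in $\ell$ weigh at most $4n^{1+\eta}$ together. In a duel, (G2) and (R2) show that their total has grown by at most
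\begin{equation}\label{eq:growth}
Cnk^2n^{-0.58}+3n^\eta K_2\le n^{0.56}.
\end{equation}

Let $X$ be the largest $X_e$ among the entrants. Up to time $\tau+n^{-0.58}$ we have $\dot X\ge n^2X^2/(4n^{1+\eta}+3X)^2$. Hence
\[
\tau_*-\tau=O(n^{2\eta}/K+M/n^2)=o(n^{-0.59}).
\]

In a duel, let $\varphi(t)$ be the advance of the common line's clock since $\tau$. Each entrant satisfies $n\,d\varphi=(A_e+V_e)\,d\theta_e$. Since $d\theta_e=-dr_e$ and $V_e=(1+O(r_e^{1/4}))/r_e$, we get, uniformly in $t\ge\tau$,
\begin{equation}\label{eq:race}
n\varphi(t)=\int_\tau^tA_e\,d\theta_e+\log\frac{X_e(t)}{X_e(\tau)}+o(1).
\end{equation}

Now take $\tau_*\le t\le t_2$, and assume that the clocks of the winner's lines have advanced by at most $n^{-0.58}$. In a duel, $\int_{\tau_*}^tA_*\,d\theta_*\le8n^{1+\eta}/M=o(1)$. Comparing the increments of \eqref{eq:race} for the two entrants gives $X'(t)\le(1+o(1))X_*(t)$. So in either kind of contest both lines of the winner have total at most $3X_*$, and $\dot X_*\ge n^2/9$. The integral in (a), taken up to $t$, is therefore $o(n^{-0.59})+O(L/n)$. It bounds the advance of both line clocks, so our assumption holds until $t_2$.

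(b) In the rest of the proof, $A_*,A',r_*,r'$ denote values at time $\tau$. We have $n-1\le A_*,A'\le2kn$ and $r_*\le n^{-0.59}$. Put $d=A'r'-A_*r_*$, so that $w=|d|$.

Suppose $d<0$. Then $r'\le3kr_*$. At time $\tau_*$, the integral in \eqref{eq:race} is at least $A_*r_*-o(1)$ for the winner. By \eqref{eq:growth}, it is at most $A'r'+o(1)$ for the loser. Since $X'(\tau_*)\le(1+o(1))X_*(\tau_*)$, we get $d\ge\log(r_*/r')-o(1)$. Hence $w=O(\log L)$.

Suppose $d\ge0$. Then $r_*\le3kr'$. At time $t_1$, the integral is at most $A_*r_*+o(1)$ for the winner, by \eqref{eq:growth}. It is at least $A'(r'-1/X'(t_1))$ for the loser. Thus
\[
w\le\frac{A'}{X'(t_1)}+\log\frac{X_*(t_1)}{X'(t_1)}+O(\log L).
\]
Both claims follow, because $X_*(t_1)\le3n^2t_1$ by (G3).

(c) The opening cell has $A_er_e\ge n^{0.4}/2$. So $w\le L$ implies that $r_*$ and $r'$ are within a factor $3k$ of each other. Work up to time $t_2$, or until the clock of the loser's private line has advanced by $n^{-2\eta}$ if that comes first. By \eqref{eq:freeze}, the other cells in that line stay below $2n^\eta$. By (G2) and (R2), their total grows by at most $Cnk^2n^{-2\eta}+2n^{2\eta}\le n^{1-\eta}$.

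For $t\ge\tau_*$, the winner's integral in \eqref{eq:race} is at least $A_*r_*-o(1)$. To bound the loser's integral from above, use \eqref{eq:growth} before $\tau_*$ and the bound $n^{1-\eta}$ afterwards. This yields
\[
\frac{A'}{X'(t)}+\log\frac{X_*(t)}{X'(t)}\le w+O(\log L)+\mathbf 1_{\{t>\tau_*\}}\frac{n^{1-\eta}}{X'(\tau_*)} .
\]
At $t=\tau_*$ this gives $X'(\tau_*)\ge n/(2L)$, so the last term is $o(1)$. Therefore $X'(t)\ge n^{1+\eps}L^{-C}(t-\tau_*)$. The clock of the loser's private line then advances by at most $n^{-0.59}+L^Cn^{-\eps}=o(n^{-2\eta})$. So the estimates hold until $t_2$. Part (a) covers the winner's private line.
\end{proof}

\subsection{All contests are regular}

Let $u(t)$ be the larger of the number of open rows and the number of open columns. Let $\sigma_\ell$ be the closing time of line $\ell$. For a large constant $C_0$, put
\[
\bar u(t)=\min\Big\{n,\ C_0\frac{\log(2+nF(t))}{F(t)}+L^{40}\Big\}.
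\]
Let $\zeta$ be the infimum of the times $t$ at which $t\ge t_1$, or $u(t)>\bar u(t)$, or some closed line has
\[
\int_{\sigma_\ell}^t\frac{n}{\max\{n,\max_{e\in\ell}V_e\}}>n^{-1/2}.
\]

Lemma~\ref{lem:birth}(i) gives
\begin{equation}\label{eq:haz}
\bar uh\le L^C,\qquad \sum_\ell h(\sigma_\ell\wedge\zeta)\le2nh(0)+2\int_0^{t_1}\bar u\,h'\,dt\le L^C .
\end{equation}
Substituting $y=nF(t)$ on $[1/(10L),1]$, we also get
\begin{equation}\label{eq:int}
\int_0^{t_1}\bar u^3h^2\,dt\le CnL^2\int_0^\infty\min\Big\{1,\frac{\log(2+y)}{y}\Big\}^3y\,dy+L^C=O(nL^2).
\end{equation}

The next lemma lets us apply Lemma~\ref{lem:sep} to functionals of the contests.

\begin{lemma}\label{lem:reset}
Suppose the cells of $\Gamma$ have weight below $K$ before time $t$. Suppose also that they have weight below $K_2$ before $t$, or that they are live at $t$ in $V$, or that their lines are open and unmarked at $t$ in $V^\Gamma$. Then $V$ and $V^\Gamma$ have the same contests, markings and closings before $t$, and $t\le\zeta$ holds for both or for neither.
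\end{lemma}

\begin{proof}
The first discrepancy would be a duel of $V$ whose second entrant lies in $\Gamma$. The first two alternatives exclude this. Under the third, the same opening cell would open a contest in $V^\Gamma$, which would close or mark a line meeting $\Gamma$. Finally, weights below $K$ do not affect the integral that defines $\zeta$.
\end{proof}

\begin{proposition}\label{prop:order}
There is an event $\Omega_0\subset\mathcal G$, holding whp, on which $\zeta=t_1$ and the following are true up to time $t_1$.
\begin{enumerate}
\item[(i)] Every contest is regular and closes one row and one column. Distinct contests close distinct lines.
\item[(ii)] There are at most $n^{0.455}$ duels. Each is quiet and opens on unmarked lines. The opening cell of any contest on unmarked lines is quiet.
\item[(iii)] Each line has at most $n^\eta$ cells of weight at least $k$. Cells that have never been entrants have weight at most $K$, and so weigh at most $2kn$ per line.
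\item[(iv)] An open line contains no past entrant if it is unmarked, and exactly one if it is marked.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{bystander} of a duel is a third live cell in its lines with weight at least $K_1$ when the duel opens.

\emph{Step 1. Whp, none of the following events occurs by time $\zeta$.}
\begin{enumerate}
\item[(E1)] Some line has more than $n^\eta$ cells of weight at least $k$.
\item[(E2)] There are more than $n^{0.455}$ quiet duels, or more than $L^{10}$ quiet duels with $w\le L^7$.
\item[(E3)] A duel has a bystander that forms a quiet set with the two entrants.
\item[(E4)] A live cell $e$ reaches $K_1$, it shares a line with a cell $f$ that reached $K_1$ at most $\Delta$ earlier, and $e$ or $f$ lies in a marked line. We count this only while at most $2n^{0.455}$ lines are marked and no line has more than $n^\eta$ cells of weight at least $K_1$.
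\item[(E5)] A live cell reaches $K_1$ in a line containing a loser of weight at least $n^{1+\eta}$. We count this only while there are at most $L^{10}$ such losers.
\end{enumerate}
In each application of Lemma~\ref{lem:sep} below, $g$ includes the indicator of $t\le\zeta$, and Lemma~\ref{lem:reset} gives $g^\Gamma(\tau)=g(\tau)$ on the event being counted.

For (E1), let $\nu(t)$ count the cells of a line $\ell$ that reach $k$ by time $t\wedge\zeta$. If $\ell'$ is the other line of $e\in\ell$, then $\theta_e(\zeta)\le(\sigma_{\ell'}\wedge\zeta)+n^{-1/2}$. So \eqref{eq:haz} gives $\sum_{e\in\ell}\int_0^\zeta h(\theta_e)\,d\theta_e\le L^C$. For fixed $j$, apply Lemma~\ref{lem:sep}(a) with $g$ proportional to $\binom{\nu(t-)}{j-1}$. This gives
\[
\E\binom{\nu(\zeta)}{j}\le L^C\,\E\binom{\nu(\zeta)}{j-1}+o(1).
\]
Hence $\Pp(\nu(\zeta)>n^\eta)=O(L^{Cj}n^{-\eta j})$. Take $j>2/\eta$ and sum over lines.

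For (E2), there are at most $u^3$ pairs of live cells sharing a line. By Lemma~\ref{lem:sep}(b),(c) and \eqref{eq:int}, the two expected counts are $O(nL^2/K_2)$ and $O(L^9)$.

For (E3), there are $O(u^4)$ connected triples of live cells. By Lemma~\ref{lem:sep}(b), the expected count is at most
\[
\frac{C}{K_1K_2}\int_0^{t_1}\bar u^4h^3\,dt\le L^Cn^{-0.03}.
\]

For (E4), use Lemma~\ref{lem:sep}(a) with $m=K_1$. At most $2n^{0.455+\eta}$ relevant cells $f$ lie in marked lines, and each contributes at most $2\Delta\sup\bar uh$ to the integral. If $f$ lies in no marked line, then $e$ is the intersection of a marked line with an open line $\ell'$ containing $f$. For a given $\ell'$, the relevant times have measure at most $n^\eta\Delta$. At each such time there are at most $2n^{0.455}$ choices of $e$, and $h(\theta_e)\le h(\sigma_{\ell'}\wedge\zeta)$. By \eqref{eq:haz}, the expected count is at most $L^Cn^{0.455+\eta}\Delta=o(1)$.

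For (E5), the cells concerned have speed at most $n^{-\eta}$. Lemma~\ref{lem:sep}(a) bounds the expected count by $CL^{10}t_1n^{-\eta}\sup\bar uh=o(1)$.

Let $\Omega_0$ be the part of $\mathcal G$ on which none of these events occurs. The rest of the proof is deterministic.

\emph{Step 2. Induction over contests.} Let $t\le\zeta$. Assume that all contests opened before $t$ are regular. Assume also that all earlier duels were quiet, opened on unmarked lines, had no bystander, and had entrants that reached $K_1$ less than $n^{-0.47}$ before the opening. We prove the same for a contest opened at $t$.

Consider a cell that has never been an entrant. If it is live, its weight is at most $K$. Otherwise, consider the contest that first closed one of its lines. The cell was live and below $K_2$ when that contest opened, so Lemma~\ref{lem:race}(a) keeps it below $2K_2$. Since (E1) fails, (iii) holds so far. Property (iv) holds too, because any further contest in a marked line was a walkover and closed it.

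Since (E2) fails, at most $2n^{0.455}$ lines are marked. By Lemma~\ref{lem:race}(b), at most $L^{10}$ losers weigh $n/L^2$ or more. So the side conditions of (E4) and (E5) hold.

Let $e$ be live at $t$, and suppose it reached $K_1$ at a time $s\le t$. Suppose one of its lines was marked by a duel at time $\tau_0<t$. That duel had no bystander, so $s>\tau_0$. Since (E4) fails, $s>\tau_0+\Delta/2$. By then the duel is decided, and the line is the loser's private line. In particular, no contest can interfere with an undecided duel, so distinct contests close distinct lines.

After $\tau_0+\Delta/2$, the common line of that duel has total at least $cn^2\Delta$. The loser therefore satisfies
\begin{equation}\label{eq:loser}
\frac{d}{dt}\log X'=X's'\le C/\Delta .
\end{equation}
Since (E5) fails, its weight at time $s$ is below $n^{1+\eta}$. Thus, whether or not they are marked, both lines of $e$ have total at most $3n^{1+\eta}$ until $\min\{t,s+n^{-0.47}\}$. If $t\ge s+n^{-0.47}$, the clock of $e$ would advance by at least $n^{-0.47-2\eta}/9>2/K_1\ge r_e(s)$, which is impossible. Hence $t-s<n^{-0.47}$.

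It follows that two live cells of weight at least $K_1$ that share a line cannot meet a marked line. Otherwise the later of their two arrivals at $K_1$ would be an instance of (E4).

Now let a contest open at $t$. If it is a duel, the previous paragraph shows that its lines, and those of any bystander, are unmarked. An open unmarked line receives at most $Cnk^2\Delta+n^\eta K=o(n^{0.7})$ jumps during $[t-\Delta,t]$, by (G2) and (iii). So the quietness claims in (ii) hold. A bystander would give (E3), so there is none.

Finally we check regularity. We have already bounded the line totals. Every other cell in the contest's lines either weighs at most $2K_2$ or, in a walkover, is an earlier loser satisfying \eqref{eq:loser}. This proves (R1) and (R2), and completes the induction.

\emph{Step 3. $\zeta=t_1$.} By Lemma~\ref{lem:race}(a), the integrals in the definition of $\zeta$ are at most $n^{-0.59}$ at time $\zeta$. It remains to bound $u$. For $C_0\ge3$ the bound is trivial when $nF(t)<1$.

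Let $t\le\zeta\wedge t_3$ with $nF(t)\ge1$, and put $a=n^{-0.59}$. Every contest opened by $t-a$ has closed its row and its column by $t$. So $u(t)$ is at most the smaller of the numbers of rows and of columns open at $t-a$. If a line open at $t-a$ contains a cell of weight at least $n/L^2$ at time $t-2a$, that cell is a loser. There are at most $L^{10}$ such lines. The remaining open lines have total $n(1+O(t))$ until $t-2a$, by (G5) and (iii). The cells at their intersections therefore have $T_e>t-Ct^2$. Since $F(t-Ct^2)\ge cF(t)$, (G4) gives
\[
u(t)\le C\,\frac{\log(2+nF(t))}{F(t)}+L^{10},
\]
with $C$ independent of $C_0$. For $t>t_3$, we have $u(t)\le u(t_3)\le L^{37}$, because $F(t_3)\ge L^{-35}$. Choosing $C_0\ge2C$ rules out $\zeta<t_1$.
\end{proof}

\subsection{Counting contests and near ties}

Fix $R>1$. The \emph{window} is the interval $[t_a,t_b]$ on which $1/R\le x(t)\le R$. By \eqref{eq:F}, uniformly in the window,
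\begin{equation}\label{eq:window}
x'(t)\sim nh(t-t^2)\sim\frac{4L^2}{\pi^2}\,x(t),\qquad h(t)\le Ch(t-t^2).
\end{equation}

\begin{lemma}\label{lem:calm}
On $\Omega_0$, a line that is open and unmarked at time $t\le t_b$ satisfies
\begin{equation}\label{eq:total}
S_\ell(s)=n\big(1+s+o(1/L)\big)\qquad\text{for all }s\le t,
\end{equation}
with a deterministic bound on the error. Call a line \emph{calm} at $t$ if it is open and unmarked, obeys this bound, has all weights below $n^\eta$, and received at most $n^{0.6}$ jumps during $[t-\Delta,t)$. Uniformly for $t$ in the window, the expected number of open lines that are not calm is $o(n)$.
\end{lemma}

\begin{proof}
The upper bound in \eqref{eq:total} follows from (G5) and Proposition~\ref{prop:order}(iii),(iv). By (G5), all but $n/L^2$ of the lines crossing $\ell$ have total $n(1+O(1/L))$ until $t_-$. The corresponding cells of $\ell$ have $\theta_e(s)\ge s-O(L^{-2})$ for $s\le t\wedge t_-$. Applying (G5) again gives $S_\ell(s)\ge n(1+s-O(L^{-2}))$ for those $s$. Since $t_b-t_-=o(1/L)$, monotonicity gives \eqref{eq:total}. In particular, a cell whose two lines satisfy \eqref{eq:total} has
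\begin{equation}\label{eq:theta}
\theta_e(t)=t-t^2+o(L^{-2}).
\end{equation}

For the last claim we may work on $\Omega_0$, where $o(n)$ lines are marked. A line with all weights below $n^\eta$ receives at most $Cnk^2\Delta+n^{2\eta}\le n^{0.6}$ jumps in a period of length $\Delta$. So it suffices to count cells $e$ of weight at least $n^\eta$ in open unmarked lines. Such a cell has $r_e\le2n^{-\eta}$. Consider its other line.

If that line belongs to a duel, or to a walkover involving a marked line, there are $O(n^{0.455+\eta})$ possibilities for $e$. If it is open and unmarked, then $T_e=t-t^2+o(L^{-2})$ by \eqref{eq:theta}. Otherwise it was closed at some time $\sigma\le t$ by a walkover on unmarked lines, with winner $f$. Then $T_e$ and $T_f$ both equal $\sigma-\sigma^2+o(L^{-2})$.

On the range of times concerned, $F=O(1/n)$ and $F'=O(L^2/n)$. The $T_e$ are independent, so the expected number of such cells, and of such adjacent pairs, is $o(n)$.
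\end{proof}

\begin{proposition}\label{prop:count}
\begin{enumerate}
\item[]
\item[(i)] Uniformly in the window, $u(t)/n-1/(1+x(t))\to0$ in probability.
\item[(ii)] Fix $\beta>0$. Count the duels opened by $t_1$ whose common line is a column and whose gap is at most $\beta L$. This number, divided by $L^3$, tends to $2\beta/\pi^2$ in probability. The same is true if we count only clean duels, and if we replace columns by rows.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the contests opened on unmarked lines during $[t_a,t]$, where for $Z_0$ below we require only that the lines of the opening cell be unmarked. Let $Z_0(t)$ be $1/n$ times the number whose opening cell is quiet. Let $Z_1(t)$ be $L^{-3}$ times the sum of $p_{\beta L}$ over the quiet duels whose common line is a column. Define $Z_2$ like $Z_1$, using only clean duels. Put
\[
d\lambda_0=(u/n)^2\,dx,\qquad d\lambda_1=d\lambda_2=\frac{4\beta}{\pi^2}\,(u/n)^3\,x\,dx .
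\]
Let $g(t)\in[0,1]$ depend only on the history of contests before $t$ and on the past of the cells in closed or marked lines. We claim that, uniformly in $g$,
\begin{equation}\label{eq:comp}
\E\int_{t_a}^{t_b}g\,dZ_i=\E\int_{t_a}^{t_b}g\,d\lambda_i+o(1),\qquad i=0,1,2 .
\end{equation}

We sum Lemma~\ref{lem:sep}(a) over cells for $i=0$, and Lemma~\ref{lem:sep}(c) over pairs of cells in a column for $i=1,2$. For the upper bound, multiply $g$ by the indicator that the lines meeting $\Gamma$ are open and unmarked. By Lemma~\ref{lem:reset}, this product has the same value on $V$ and $V^\Gamma$ whenever $\Gamma$ is counted.

For the lower bound, multiply $g$ by the indicator that those lines are calm, and use the equality case. If they are calm in $V^\Gamma$ at time $\tau$, Lemma~\ref{lem:reset} shows that a cell of $\Gamma$ opens a contest of $V$, with the same value of $g$. If $\Gamma$ is a pair with both weights at least $K_2$, this contest is a clean duel between its two cells.

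We now compare the two sums. By Lemma~\ref{lem:calm}, at any given time there are $u+o(n)$ calm rows and $u+o(n)$ calm columns, in probability. In a calm line, all but $O(n/L)$ cells have weight $1$. So both sums have $u^2+o(n^2)$ terms for $i=0$, and $u^3/2+o(n^3)$ terms for $i=1,2$. For cells in calm lines, $s_e\sim1$ and $h(\theta_e)\sim h(t-t^2)$ by \eqref{eq:theta}. For all cells, $h(\theta_e)\le Ch(t-t^2)$. Now \eqref{eq:window} and bounded convergence give \eqref{eq:comp}.

Let $J(t)=Z_i(t)-\lambda_i([t_a,t])$ and $\psi(y)=\sqrt{1+y^2}-1$. The jumps of $Z_i$ are $o(1)$, and $\E Z_i(t_b)=O(1)$. Since $|\psi'|,|\psi''|\le1$,
\[
\E\psi(J(t))=\E\int_{t_a}^t\psi'(J(s-))\,dJ(s)+o(1).
\]
Apply \eqref{eq:comp} to the positive and negative parts of $\psi'(J(s-))\mathbf 1_{\{s\le t\}}$. We get $J(t)\to0$ in probability. The convergence is uniform in the window, because $Z_i$ is monotone and $d\lambda_i/dx$ is bounded.

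(i) On $\Omega_0$, the number of contests opened by $t$ is $n-u(t)+o(n)$, and all but $o(n)$ of those in the window are counted by $Z_0$. So $y=u/n$ satisfies
\[
y(t)=y(t_a)-\int_{t_a}^ty^2\,dx+o(1).
\]
The expected number of contests before $t_a$ is at most $n^2\Pp(Y(t_a)\ge K)\le Cn/R$. Gronwall's inequality shows that $1/y(t)=1/y(t_a)+x(t)-1/R+o(1)$ whenever $y(t_a)\ge1/2$. Letting $R\to\infty$ proves (i) on every fixed window.

(ii) When a duel opens, reveal the whole birth processes of its entrants. A cell is an entrant at most once, and the unexpired holding times of the other cells remain independent exponentials. So the terms $\mathbf 1_{\{w\le\beta L\}}-p_{\beta L}$, taken over the duels counted by $Z_1$ or by $Z_2$, are martingale differences. Their sum has variance $O(L^3)$.

Together with (i) and Proposition~\ref{prop:order}(ii), this shows that each count within the window, divided by $L^3$, tends to
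\[
\frac{4\beta}{\pi^2}\int_{1/R}^R\frac{x\,dx}{(1+x)^3}.
\]
Outside the window, $nF(t)\le C/R$ or $nF(t)\ge R$. By Lemma~\ref{lem:sep}(c) and the convergent integral in \eqref{eq:int}, the expected number of quiet duels with $w\le\beta L$ opened there by time $\zeta$ is at most $(\delta_R+o(1))L^3$, where $\delta_R\to0$ as $R\to\infty$. Let $R\to\infty$. The statement for rows follows by symmetry.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curve}}

Work on $\Omega_0$, with $t$ in the window. Every row contributes at most $1$ to $H$, and an open unmarked row contributes at most $K/n$. So $H(t)\le n-u(t)+o(n)$.

Conversely, take a walkover opened on unmarked lines before $t-n^{-1/2}$. Its winner weighs at least $cn^{3/2}$, while the other cells in each of its lines weigh at most $2kn$ together. So it contributes $1-o(1)$ to $H(t)$. By Propositions~\ref{prop:order} and~\ref{prop:count}(i), there are $n-u(t)+o(n)$ such walkovers. Hence $H(t)/n-x(t)/(1+x(t))\to0$ in probability, uniformly in every window.

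Round $N$ occurs at time $N/n^3+O(n^{-3/2})$ in probability. Finally, \eqref{eq:F} gives $x\big(t_*+\pi^2z/(4L^2)+o(L^{-2})\big)\to e^z$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:loss}}

Fix $\eps\in(0,1/4)$, take $\eta=\min\{\eps/3,10^{-3}\}$, and write $d_n=2L^3/\pi^2$. The first two steps take place on $\Omega_0$.

\medskip
\noindent\textbf{The loss at time $t_1$.} Suppose a row and a column both had total at most $3kn$ at time $t_1/2$. Their common cell would have clock at least $t_1/(18k^2)>3L$, contradicting (G1). So either all rows or all columns exceed $3kn$ at that time. The cases are symmetric, and we treat rows.

Let $\mathcal C$ be the set of contests opened by $t_1/2$. Consider a row that contains no winner from $\mathcal C$. It is open at $t_1/2$. By Proposition~\ref{prop:order}(iii),(iv), it is the private line of a loser of weight more than $kn$. That duel has a column as its common line, and $w\le(1+\eps)L$ by Lemma~\ref{lem:race}(b). Proposition~\ref{prop:count}(ii) now gives
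\[
|\mathcal C|\ge n-(1+\eps+o(1))\,d_n\qquad\text{whp.}
\]

At time $t_1$, every winner from $\mathcal C$ weighs at least $cn^2t_1$. Suppose the lines of a duel in $\mathcal C$ contain no entrant of another contest. Since $V^2/(V+A)\ge V-A$, its entrants contribute at least
\[
\frac{V_*+V'-4kn}{V_*+V'+2kn}=1-O\Big(\frac{k}{nt_1}\Big)
\]
to $H(t_1)$. The same holds for a walkover whose lines contain no other entrant.

The only other possibility is that a walkover lies in the private line of an earlier loser. This involves $O(n^{0.455})$ contests. In each such case the loser weighs $O(n^{1+\eta})$, by (R1) and Lemma~\ref{lem:race}(a) applied to the walkover. The winners concerned thus contribute $1-O(n^{\eta-1})$ each.

Summing gives $H(t_1)\ge|\mathcal C|-o(1)$. So the event
\[
B=\{n-H(t_1)\le(1+2\eps)d_n\}
\]
holds whp.

\medskip
\noindent\textbf{The loss is permanent.} By (G1), every cell satisfies $t_2\,s_e(t_2)\le\theta_e(t_2)\le3L$. So at time $t_2$ either all rows or all columns have total at least $n^{5.9}$. Again the cases are symmetric, and we treat rows.

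First we show that all rows keep growing. In a row $\ell$ at a time $t\ge t_2$, the largest $X_e$ is at least $S_\ell/(2n)$. By (G3), its logarithmic derivative $X_es_e$ is at least $1/(3nt)$. With \eqref{eq:VX}, this gives
\begin{equation}\label{eq:rows}
S_\ell(t)\ge\tfrac14\,n^{4.9}\,(t/t_2)^{1/(3n)}\qquad\text{for every row $\ell$ and all }t\ge t_2 .
\end{equation}

Take a clean duel opened by $t_1$ whose common line is a row and whose gap is at most $(1-\eps)L$. Let $e$ be either entrant. By Lemma~\ref{lem:race}(c), $X_e(t_2)\ge n^{11}$, and the other cells in its column weigh at most $2n^\eta$ at time $t_2$.

As long as those cells stay below $4n^\eta$, \eqref{eq:VX} gives $X_e/S_{\mathrm{col}(e)}\ge1-n^{-2}$. By (G3), the logarithmic derivative of $X_e$ is then at least $(1-2n^{-2})/t$. Hence
\[
S_{\mathrm{col}(e)}(t)\ge\tfrac12\,n^{11}\,(t/t_2)^{1-2n^{-2}} .
\]
Combine this with \eqref{eq:rows}. After $t_2$, the clock of each cell in that column advances by at most
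\[
8n^{-3.9}\int_1^\infty y^{-1-1/(3n)+2/n^2}\,dy=O(n^{-2.9}).
\]
By \eqref{eq:freeze}, the other cells never reach $4n^\eta$. So they remain bounded forever, while $V_e\to\infty$.

The column of $e$ contributes at most
\[
\frac{V_e}{S_{\mathrm{row}(e)}}+\frac{S_{\mathrm{col}(e)}-V_e}{S_{\mathrm{col}(e)}}
\]
to $H$. The two entrants share a row, so their two columns together contribute at most $1$ in the limit $t\to\infty$. Distinct duels have distinct private lines, and every other column contributes at most $1$. Thus $D_n$ is at least the number of these duels. By Proposition~\ref{prop:count}(ii),
\begin{equation}\label{eq:lower}
D_n\ge(1-2\eps)\,d_n\qquad\text{whp.}
\end{equation}

\medskip
\noindent\textbf{Conclusion.} The event $B$ is determined by the weights at time $t_1$. So Proposition~\ref{prop:sub} gives $\E[D_n;B]\le(1+2\eps)d_n$. Using $D_n\ge0$, $\Pp(B)\to1$ and \eqref{eq:lower}, we obtain
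\[
\E\big[(D_n/d_n-1+2\eps)^+;B\big]\le4\eps+o(1).
\]
By Markov's inequality, $\Pp(D_n/d_n>1+\sqrt\eps)\le4\sqrt\eps+o(1)$. Since $\eps$ is arbitrary, this and \eqref{eq:lower} show that $D_n/d_n\to1$ in probability. \hfill$\square$

\end{document}
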